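\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{observation}[thm]{Observation}
\newcommand{\expe}{\mathrm{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\title{Testing Hereditary Properties over Well-Quasi-Ordered Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon, Ben-Eliezer and Fischer proved that all hereditary properties of graphs remain testable when the vertex set carries a fixed total order. We ask which other fixed structures can take the place of the order.

For vertex colorings we give a characterization. Let $\cC$ be any class of finite binary structures, such as graphs, posets or permutations. All hereditary properties of vertex colorings of the labelled members of $\cC$ are strongly testable if and only if $\cC$ is labelled well-quasi-ordered. If it is, then each such property has a non-adaptive one-sided tester with $\mathrm{poly}(1/\epsilon)$ queries. If it is not, then for some such property one-sided testers need linearly many queries.

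The main ingredient is a removal lemma for patterns in trees, with polynomial bounds. It implies that a property computed by a read-once formula of bounded width is testable whenever its minimal witnesses have bounded size.

For edge colorings, well-quasi-ordering does not suffice. Using monotone expanders, we construct a hereditary property of graphs on tree-ordered vertex sets whose testing requires $\Omega(n^2)$ queries.
\end{abstract}

\section{Introduction}
A property tester inspects a few values of a function and decides whether the function has a given property or is far from having it. Often the function is defined on a structured set. A string is a function on a total order, and an ordered graph is a function on the pairs of a total order. This structure is known in advance and cannot be modified. The subject of this paper is its effect on testability.

A \emph{domain} is a finite set equipped with binary relations. Unary relations are included, as subsets of the diagonal. All members of a \emph{class} of domains have the same finite list of relation names. An \emph{embedding} is an injection that preserves the relations and their complements. For a finite alphabet $\Sigma$, a \emph{vertex coloring} of a domain $B$ is a function $B\to\Sigma$, and an \emph{edge coloring} is a function $\binom B2\to\Sigma$.

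A \emph{property} $\cP$ over a class $\cC$ specifies a set $\cP(B)$ of colorings for each $B\in\cC$. It is \emph{hereditary} if $f\circ\phi\in\cP(B)$ whenever $\phi:B\to B'$ is an embedding between members of $\cC$ and $f\in\cP(B')$. A coloring of $B$ is \emph{$\epsilon$-far} from $\cP$ if it differs from every member of $\cP(B)$ in at least an $\epsilon$ fraction of its values. For vertex colorings this fraction may also be measured by a given probability distribution $\mu$ on $B$. We always assume $0<\epsilon\le 1/2$.

A \emph{tester} knows $B$, $\epsilon$ and $\mu$, and may query the values of a coloring $f$. This is the massively parameterized model, see \cite{NewmanSurvey}. With probability at least $2/3$ it must accept if $f\in\cP(B)$ and reject if $f$ is $\epsilon$-far from $\cP$. It is \emph{one-sided} if it never rejects a member of $\cP(B)$, and \emph{non-adaptive} if it fixes all queries before seeing any answer. The property is \emph{strongly testable} if it has a one-sided tester whose number of queries is bounded independently of $B$.

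Let $\cC_k$ be the class of members of $\cC$ whose elements carry labels from $[k]$. The labels belong to the domain, just as the distinction between rows and columns belongs to the domain of a matrix. The class $\cC$ is \emph{labelled well-quasi-ordered} if, for every $k$ and every infinite sequence $B_1,B_2,\ldots$ in $\cC_k$, some $B_i$ embeds in a later $B_j$. This notion goes back to Pouzet \cite{Pouzet}. Total orders have it by Higman's lemma \cite{Higman}. Kruskal's theorem \cite{Kruskal} gives it for cographs, series-parallel posets, separable permutations and \emph{tree orders}, which are the ancestor relations of rooted trees. Paths do not have it, as one sees by labelling their endpoints.

\subsection{Previous results}
On domains without relations, hereditary properties are strongly testable for graphs, by Alon and Shapira \cite{AS}, and for hypergraphs, by R\"odl and Schacht \cite{RS} and Austin and Tao \cite{AT}. Alon, Ben-Eliezer and Fischer showed that the symmetry of these domains is not essential.

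\begin{thm}[Ordered graphs \cite{ABF}]\label{thm:ABF}
Every hereditary property of edge colorings over the class of total orders is strongly testable.
\end{thm}

They proved the same for matrices, and Towsner \cite{Towsner} extended the result to ordered hypergraphs. The bounds in these theorems are very large, and polynomial removal fails already for ordered binary matrices \cite{OpenAI}. For strings, it is observed in \cite{ABF} that testability of hereditary properties follows from Higman's lemma together with the theorem of Alon, Krivelevich, Newman and Szegedy on regular languages \cite{AKNS}.

That argument does not extend to other well-quasi-ordered domains. Newman \cite{Newman} generalized \cite{AKNS} to oblivious read-once branching programs of bounded width, but the analogue for trees is false. Fischer, Goldhirsh and Lachish \cite{FGL} showed that read-once Boolean formulas with gates of bounded arity are testable, whereas some read-once formulas over four values are not.

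It is also not enough that the property has finitely many forbidden configurations. Monotonicity of Boolean functions on a poset has just one. Fischer, Lehman, Newman, Raskhodnikova, Rubinfeld and Samorodnitsky \cite{FLNRRS} showed that it is testable on rooted trees, but not with a bounded number of queries on posets built from Ruzsa--Szemer\'edi graphs.

On the structural side, Duron, M\"ahlmann and Toru\'nczyk \cite{DMT} recently proved that labelled well-quasi-ordered graph classes have bounded clique-width. We use their theorem.

\subsection{Our contributions}
Our main result identifies the domains on which hereditary properties of vertex colorings can be tested.

\begin{thm}[Testability is equivalent to well-quasi-ordering]\label{thm:main}
Let $\cC$ be a class of domains.
\begin{enumerate}
\item If $\cC$ is labelled well-quasi-ordered, then for every $k$, every hereditary property $\cP$ of vertex colorings over $\cC_k$ has a non-adaptive one-sided tester with at most $\epsilon^{-C}$ queries, where $C=C(\cP)$. This holds for every distribution $\mu$.
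\item Otherwise, for some $k$ there is a hereditary property of vertex $2$-colorings over $\cC_k$ for which every one-sided tester, with $\epsilon=1/2$ and the uniform distribution, makes more than $|B|/2$ queries on arbitrarily large domains $B$.
\end{enumerate}
\end{thm}

The substance is in the first item. It rests on a theorem that does not mention heredity. A \emph{read-once formula of width $w$} on a variable set $V$ is a rooted binary tree with leaf set $V$, together with a map $\Sigma\to[w]$ at each leaf, a gate $[w]^2\to[w]$ at each internal node, and a set of accepting values at the root. It computes a property $P\subseteq\Sigma^V$. A \emph{witness} is a partial assignment that has no extension in $P$.

\begin{thm}[Small witnesses can be found]\label{thm:formula}
For all $w$, $\ell$ and $\Sigma$ there is $C$ such that the following holds. Let $P\subseteq\Sigma^V$ be computed by a read-once formula of width $w$, and suppose that every minimal witness assigns at most $\ell$ variables. Then for every distribution $\mu$ on $V$, the property $P$ has a non-adaptive one-sided tester with at most $\epsilon^{-C}$ queries.
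\end{thm}

The examples of \cite{FGL} and \cite{FLNRRS} show that neither hypothesis can be omitted. A monadic second-order (MSO) sentence can be evaluated along a clique-width expression with boundedly many states \cite{CMR}. Hence we obtain the following.

\begin{corollary}\label{cor:mso}
Over a class of directed graphs of bounded clique-width, every MSO property of vertex colorings whose minimal witnesses have bounded size is strongly testable with $\mathrm{poly}(1/\epsilon)$ queries.
\end{corollary}

For instance, minimal witnesses against monotonicity have size two. So monotonicity with a fixed finite range is testable with $\mathrm{poly}(1/\epsilon)$ queries on acyclic digraphs of bounded clique-width, and in particular on those of bounded treewidth.

Theorems \ref{thm:ABF} and \ref{thm:main} suggest that hereditary properties of edge colorings should also be testable over every labelled well-quasi-ordered class. This is false, with the largest possible order of query complexity.

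\begin{thm}[Graphs on tree orders]\label{thm:trees}
There are a hereditary property of edge colorings over the class of tree orders and a constant $\epsilon>0$ such that every tester, even an adaptive one with two-sided error, makes $\Omega(|B|^2)$ queries on arbitrarily large domains $B$. The same holds over the class of cographs.
\end{thm}

\subsection{Discussion and open questions}
\subsubsection*{A characterization for edge colorings}
We do not obtain the analogue of Theorem \ref{thm:main} for edge colorings. Theorems \ref{thm:ABF} and \ref{thm:trees} place the boundary between total orders and tree orders. A natural candidate for the right condition is labelled well-quasi-ordering together with bounded \emph{linear} clique-width.

\subsubsection*{Labels}
The second item of Theorem \ref{thm:main} uses labels that cannot be modified. We do not know whether it holds with $k=1$ when $\cC$ is closed under induced substructures.

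\subsubsection*{Efficiency}
Our bounds concern queries and not running time, since the testers come from the minimax theorem. The exponent of $1/\epsilon$ depends on the property. Can it be made an absolute constant, at the cost of a factor depending on the property?

\section{Paper outline}
A coloring that is far from a property with small witnesses contains a large fractional packing of witnesses. The difficulty is to find one of them. A uniform sample does not work. If the domain is a perfect matching, for example, a bounded sample almost never contains an edge. We need a distribution on tuples that depends on the domain but works for all far colorings. By duality, it suffices to show that for every \emph{random} far coloring, some \emph{fixed} tuple is a witness with probability $\mathrm{poly}(\epsilon)$.

Section \ref{sec:prelim} states this as a removal lemma for patterns in trees, and Section \ref{sec:removal} proves it by induction. We cut the pattern into a top part and several subpatterns, which hang from it at nodes called ports. The aim is to fix the top part so that, with good probability, each port has a dense packing of its subpattern below it.

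A position of a port is popular if, on average over the colorings, the packings use a noticeable fraction of the weight below it. Popular ports can be treated as weighted vertices of the top part, to which induction applies. Unpopular ports are left unconstrained in the induction. An energy argument, given in Section \ref{sec:aids}, shows that the density of the packing drops sharply at few places, and these places can be avoided in advance. A pigeonhole argument provides the gap needed between the two kinds of ports.

Section \ref{sec:testers} describes the witnesses of a formula by patterns, using Colcombet's factorization theorem, and deduces Theorems \ref{thm:formula} and \ref{thm:main}. Section \ref{sec:graphs} proves Theorem \ref{thm:trees} and is independent of the rest.

\section{Preliminaries and definitions}\label{sec:prelim}
Let $T$ be a finite rooted tree in which each node has a positive integer \emph{level}. Levels are arbitrary and unrelated to depth. A node counts as its own ancestor and descendant unless we say \emph{proper}. For $j\ge0$ write $x\prec_j y$ if $x$ is a proper ancestor of $y$ and all nodes strictly between them have level at most $j$. Thus $\prec_0$ is the parent relation.

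\begin{definition}[Patterns and copies]
A \emph{shape} is a finite rooted tree $S$ whose edges are labelled by non-negative integers. A \emph{pattern} on $T$ is a shape together with a set $Y_a\subseteq T$ for each $a\in S$. A \emph{copy} is a map $\phi:S\to T$ such that $\phi(a)\in Y_a$ for all $a$, and $\phi(a)\prec_j\phi(b)$ whenever $b$ is a child of $a$ and the edge $ab$ has label $j$.
\end{definition}

Copies need not be injective. Fix a nonempty set $A\subseteq S$ of \emph{terminals}. For each $a\in A$ fix non-negative weights $\mu_a$ on $T$, of total at most $1$.

\begin{definition}[Selections and packings]
A \emph{selection} is a family $X=(X_a)_{a\in A}$ of subsets of $T$. A copy $\phi$ is \emph{selected} if $\phi(a)\in X_a$ for all $a\in A$. A \emph{packing} is a non-negative weighting of the copies in which, for every $a\in A$ and $v\in T$, the copies with $\phi(a)=v$ weigh at most $\mu_a(v)$ in total. The \emph{packing number} $\nu(X)$ is the largest total weight of a packing of selected copies.
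\end{definition}

We have $0\le\nu(X)\le1$. If the copies are divided into several families, then $\nu(X)$ is at most the sum of the packing numbers of the families.

\begin{thm}[Removal lemma for patterns]\label{thm:pattern}
For every shape $S$ there is $C=C(S)$ such that the following holds for every tree, every pattern of shape $S$, and all terminals and weights. If $X$ is a random selection with $\expe[\nu(X)]\ge\epsilon$, then some fixed copy is selected with probability at least $\epsilon^C$.
\end{thm}

The minimax theorem turns this into the form used by a tester.

\begin{corollary}\label{cor:sampler}
If the pattern has a copy, then there is a distribution on copies such that, for every selection $X$ with $\nu(X)\ge\epsilon$, a random copy is selected with probability at least $\epsilon^C$.
\end{corollary}

\section{Technical aids}\label{sec:aids}
The first lemma is an energy argument, in the spirit of the index of an interval partition in \cite{ABF}. Let $F$ be a finite rooted forest, and let $M$ and $\nu$ be functions on $F$ with $0\le\nu\le M$. Assume that for both functions, the sum over the children of a node is at most the value at that node. Put $r=\nu/M$, with $r=0$ where $M=0$.

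Given an integer $s\ge1$ and $0<\eta\le1$, call $p\in F$ \emph{shallow} if it has fewer than $s$ proper ancestors. Call $p$ \emph{bad} if it is shallow, or if $r(p)<\eta/2$ while $r(z)\ge\eta$ for one of its $s$ nearest proper ancestors $z$.

\begin{lemma}[Few bad nodes]\label{lem:bad}
If the sum of $M$ over the roots is at most $s$, then the sum of $M$ over the bad nodes is at most $5s^4/\eta^2$.
\end{lemma}
\begin{proof}
Give each internal node an extra leaf child with $\nu=0$, whose $M$-value makes $M$ exactly additive. Put $\Phi=M(1-r)^2$. Summing over the children $q$ of an internal node $p$ gives
\[
\sum_q\Phi(q)=\Phi(p)+2(1-r(p))\Big(\nu(p)-\sum_q\nu(q)\Big)+\sum_qM(q)(r(p)-r(q))^2 .
\]
The middle term is non-negative, and the sum of $\Phi$ over all leaves is at most $s$. Writing $q^-$ for the parent of $q$, we get
\[
\sum_{q\text{ not a root}}M(q)(r(q^-)-r(q))^2\le s .
\]
So the nodes $q$ with $r(q^-)-r(q)\ge\eta/(2s)$ have total $M$-value at most $4s^3/\eta^2$. A bad node that is not shallow lies between $0$ and $s-1$ generations below such a $q$. Each of these generations has total value at most $M(q)$, so these bad nodes contribute at most $4s^4/\eta^2$. The shallow nodes form $s$ generations and contribute at most $s^2$.
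\end{proof}

The second tool lets us fix several subpatterns in turn.

\begin{observation}\label{obs:turn}
Suppose that Theorem \ref{thm:pattern} holds for the shapes of $d$ patterns, with exponents $C_1,\ldots,C_d$. Consider jointly distributed random selections for them. Let $\mathcal E$ be an event of probability $\delta>0$ on which all $d$ packing numbers are at least $\eta$, where $\eta\le1/2$. Then there are fixed copies of the $d$ patterns such that, with probability at least $\delta\eta^{C_1+\cdots+C_d}$, the event $\mathcal E$ holds and all these copies are selected.
\end{observation}
\begin{proof}
Apply the theorem to the $i$th pattern, conditioned on $\mathcal E$ and on the selection of the $i-1$ copies already chosen.
\end{proof}

\section{The removal lemma for patterns}\label{sec:removal}
We prove Theorem \ref{thm:pattern}. If $S$ is a single node $a$, then $\expe[\nu(X)]=\sum_{v\in Y_a}\mu_a(v)\Pr[v\in X_a]$, and $C=1$ works. For other shapes, let $j$ be the largest edge label. We use induction on $j$, and for fixed $j$ on the number of edges labelled $j$. Since $\epsilon\le1/2$, a loss of a factor depending only on $S$ can be absorbed in $C$.

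\subsection{The case $j=0$}
Put $s=|S|$. For $p\in T$ let $\nu_p(X)$ be the packing number of the copies whose root is mapped to $p$. Such a copy maps a terminal $a$ into the set $U_a(p)$ of descendants of $p$ whose distance from $p$ is the depth of $a$ in $S$. Put $M(p)=\sum_{a\in A}\mu_a(U_a(p))$. Then
\[
\nu_p\le M(p),\qquad \sum_pM(p)\le s,\qquad \sum_p\expe[\nu_p]\ge\epsilon .
\]
Hence some $p$ has $\expe[\nu_p]\ge\epsilon M(p)/s>0$. The event $\nu_p\ge\epsilon M(p)/(2s)$ then has probability at least $\epsilon/(2s)$.

Map the root to $p$. If the root is a terminal, its selection condition holds on this event. Consider the subpatterns below the root, with their own roots restricted to children of $p$. For a subpattern without terminals choose any copy. For the others, restrict each $\mu_a$ to $U_a(p)$ and divide it by $M(p)$. Their packing numbers are at least $\epsilon/(2s)$ on the event, so Observation \ref{obs:turn} finishes this case.

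\subsection{The core and its ports}
From now on $j\ge1$. Call a node of $T$ \emph{low}, a \emph{mark} or a \emph{barrier} according as its level is less than, equal to or greater than $j$. Add a new root to $T$, which is a barrier and belongs to no $Y_a$.

Consider the edges $ab$ of label $j$ that have no other edge of label $j$ above them. Suppose that for one of them, the copies with $\phi(a)\prec_{j-1}\phi(b)$ have expected packing number at least $\epsilon/(2|S|)$. Then we lower this label and use induction. Otherwise, at a loss of $\epsilon/2$, we keep only the copies in which each of these edges passes through a mark.

Subdivide each such edge $ab$ by a new node $p$, called a \emph{port}. Give $ap$ the label $j-1$ and $pb$ the label $j$, and let $Y_p$ be the set of marks. Each retained copy extends to the new shape, by mapping $p$ to the first mark strictly between $\phi(a)$ and $\phi(b)$. Each copy of the new pattern restricts to a copy of the old one.

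We may therefore assume that $S$ has the following form. It has a \emph{core} $K$, which contains the root and has all labels less than $j$. The ports $p_1,\ldots,p_d$ are leaves of $K$ and are not terminals. Each $p_i$ is joined by an edge of label $j$ to the root of a subshape $S_i$. The induction hypothesis applies to $K$ and to every $S_i$.

If some $S_i$ has no terminal, delete it, restrict $Y_{p_i}$ to the marks below which it can be attached, and use induction. So assume that every $S_i$ has a terminal. Put $s=|S|$. At the loss of a factor $3^s$, assume also that each $Y_a$ consists only of low nodes, only of marks, or only of barriers. We then call $a$ itself low, a mark or a barrier. We keep the name $\epsilon$ for the resulting lower bound on $\expe[\nu(X)]$.

\paragraph{The forest of marks.}
Let $F$ be the forest on the marks in which $p$ is a proper ancestor of $q$ exactly when $p\prec_jq$. For a terminal $a\in S_i$, let $n_a$ be the number of barriers on the path of $S$ from $p_i$ to $a$, including $a$. For a mark $p$, let $U_a(p)$ be the set of proper descendants $v$ of $p$ in $T$ such that the path from $p$ to $v$, including $v$, has exactly $n_a$ barriers.

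If $q$ is an $F$-descendant of $p$, then $U_a(q)\subseteq U_a(p)$. If $U_a(p)$ meets $U_a(q)$, then $p$ and $q$ lie on one branch of $T$ with no barrier between them, so they are comparable in $F$. Define
\[
M_i(p)=\sum_{a\in A\cap S_i}\mu_a(U_a(p)).
\]
The sum of $M_i$ over the children of $p$ is at most $M_i(p)$, and its sum over any antichain of $F$ is at most $s$.

Let $\nu_i(p)$ be the packing number of the copies of the subpattern on $S_i$ whose root $v$ satisfies $p\prec_jv$. This number depends on $X$. No edge of a copy passes through a barrier, so these copies map each terminal $a$ into $U_a(p)$. Thus $\nu_i(p)\le M_i(p)$. Packings below different children of $p$ use disjoint sets $U_a$, so the sum of $\nu_i$ over these children is at most $\nu_i(p)$.

Put $r_i=\nu_i/M_i$, with value $0$ where $M_i=0$ and outside $F$. Put $\eta=\epsilon/(2s^2)$. Call a mark \emph{$i$-bad} if it is bad for $r_i$ in the sense of Section \ref{sec:aids}. By Lemma \ref{lem:bad}, for every $X$,
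\begin{equation}\label{eq:bad}
\sum_{p\ i\text{-bad}}M_i(p)\le5s^4/\eta^2 .
\end{equation}

\paragraph{Anchors.}
The \emph{anchor} $\beta(\psi)$ of a copy $\psi$ of the core is the nearest ancestor of the image of its root that is not low. All nodes through which an edge of the core passes are low. This has two consequences.
\begin{enumerate}
\item[(A1)] For each $a\in K$, the anchor is a function of $\psi(a)$. Indeed, the number of nodes between them that are not low is determined by the pattern.
\item[(A2)] If $\psi(p_i)$ is not shallow in $F$, then the anchor is one of its $s$ nearest proper $F$-ancestors. Indeed, fewer than $s$ nodes strictly between them are not low.
\end{enumerate}

\subsection{Cleaning the packings}
For each value of $X$ fix a maximum packing of selected copies. Remove a copy $\phi$ if, for some $i$, an $F$-ancestor $z$ of $\phi(p_i)$ has $r_i(z)<\eta$. For fixed $i$, the highest nodes $z$ with $r_i(z)<\eta$ form an antichain. The copies with $\phi(p_i)$ below such a $z$ in $F$ weigh at most $\nu_i(z)\le\eta M_i(z)$. So we remove weight at most $d\eta s\le\epsilon/2$. Every copy in the remaining packing $w_X$ satisfies
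\begin{equation}\label{eq:clean}
r_i(z)\ge\eta\quad\text{for every $i$ and every $F$-ancestor $z$ of $\phi(p_i)$.}
\end{equation}

Let $\rho(\phi)=\expe[w_X(\phi)]$. This measure on copies has total mass between $\epsilon/2$ and $1$. Let $\rho_i(p)$ be the mass of the copies with $\phi(p_i)=p$. In each $w_X$ these copies weigh at most $M_i(p)$. The \emph{popularity} of $p$ is $t_i(p)=\rho_i(p)/M_i(p)$, taken to be $0$ if $M_i(p)=0$. It does not depend on $X$.

The next lemma fixes the core. It controls the density at each popular port. For each other port it controls the density only at the anchor, but it keeps the port inside a prescribed set.

\begin{lemma}[Fixing the core]\label{lem:core}
There is $C_0=C_0(S)\ge1$ with the following property. Let $I\subseteq[d]$, $0<\theta\le1$ and $0<\gamma\le1/2$. For $i\notin I$ let $W_i$ be a fixed set of marks, none of them shallow. Suppose that the set $\Omega$ of copies $\phi$ satisfying
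\[
t_i(\phi(p_i))\ge\theta\ \ (i\in I),\qquad \phi(p_i)\in W_i\ \ (i\notin I)
\]
has $\rho(\Omega)\ge\gamma$. Then there is a fixed copy $\psi$ of the core, with $\psi(p_i)\in W_i$ for $i\notin I$, such that with probability at least $(\theta\gamma)^{C_0}$ all of the following hold.
\begin{enumerate}
\item[(a)] $\psi(a)\in X_a$ for all $a\in A\cap K$.
\item[(b)] $r_i(\psi(p_i))\ge\eta$ for all $i\in I$.
\item[(c)] $r_i(\beta(\psi))\ge\eta$ for all $i\notin I$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:clean} and (A2), if $\phi\in\Omega$ and $w_X(\phi)>0$, then the restriction of $\phi$ to $K$ satisfies (a), (b) and (c) for $X$.

Suppose first that $A'=(A\cap K)\cup\{p_i:i\in I\}$ is nonempty. Consider the pattern on $K$ with terminals $A'$, in which $Y_{p_i}$ is intersected with $W_i$ for $i\notin I$. The old terminals keep their weights and selections. For $i\in I$, give a mark $p$ the weight $\theta M_i(p)$ if $t_i(p)\ge\theta$, and give all other nodes weight $0$. These weights sum to at most $\sum_p\rho_i(p)\le1$. Select for $p_i$ the marks with $r_i\ge\eta$. Finally, by (A1), we can shrink the selection of one terminal so as to impose (c) as well.

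A copy of the core is now selected exactly when it satisfies (a), (b) and (c). Restrict $w_X$ to $\Omega$, project it to $K$ and multiply it by $\theta$. The result is a packing of selected copies, of expected weight at least $\theta\gamma$. The induction hypothesis for $K$ gives $\psi$.

Now suppose that $A'$ is empty, so that only (c) is required. Fix a terminal $a\in S_1$. Draw $(X,\phi)$, with $\phi\in\Omega$, with probability proportional to $\Pr[X]w_X(\phi)$. Let $\lambda$ be the law of $v=\phi(a)$. Draw a second pair $(X',\phi')$ from the same law, conditioned on $\phi'(a)=v$ and otherwise independently.

By (A2) the anchors $\beta,\beta'$ of the two copies are marks, and $v\in U_a(\beta)\cap U_a(\beta')$. Hence they are comparable in $F$. By symmetry, $\beta'$ is an $F$-ancestor of $\beta$ with probability at least $1/2$. In that case \eqref{eq:clean} shows that $\phi'$ satisfies (c) for $X$.

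The probability that $\lambda(v)<\mu_a(v)/4$ is at most $1/4$. For every other $v$, the packing constraint bounds the conditional probability of a selection $X$ given $v$ by
\[
\frac{\Pr[X]\,\mu_a(v)}{\gamma\,\lambda(v)}\le\frac4\gamma\Pr[X].
\]
It follows that if $X$ is drawn from its original law, independently of $\phi'$, then $\phi'$ satisfies (c) for $X$ with probability at least $\gamma/16$. Fix the best $\phi'$ and let $\psi$ be its restriction to $K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pattern}}
Put $\gamma=\epsilon/(4(d+1)2^d)$. Define thresholds by
\[
\theta_0=1,\qquad \delta_n=(\theta_n\gamma)^{C_0},\qquad \theta_{n+1}=\frac{\gamma\delta_n\eta^2}{10d^2s^4}\qquad(0\le n\le d).
\]
They decrease, and all of them are at least $\epsilon^{C}$ for a suitable $C=C(S)$.

For each copy $\phi$, one of the $d+1$ intervals $[\theta_{n+1},\theta_n)$ contains none of the $d$ numbers $t_i(\phi(p_i))$. Hence there are $n$ and $I\subseteq[d]$ such that the copies with
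\[
t_i(\phi(p_i))\ge\theta_n\ \ (i\in I),\qquad t_i(\phi(p_i))<\theta_{n+1}\ \ (i\notin I)
\]
have $\rho$-mass at least $2\gamma$.

For $i\notin I$ let $W_i$ be the set of marks that are $i$-bad with probability at most $\delta_n/(2d)$. Shallow marks are always bad, so $W_i$ contains none. Taking expectations in \eqref{eq:bad} gives
\[
\sum_{p\notin W_i,\ t_i(p)<\theta_{n+1}}\rho_i(p)\ \le\ \theta_{n+1}\sum_{p\notin W_i}M_i(p)\ \le\ \theta_{n+1}\cdot\frac{2d}{\delta_n}\cdot\frac{5s^4}{\eta^2}\ =\ \frac\gamma d .
\]
So Lemma \ref{lem:core} applies with $\theta=\theta_n$. Let $\psi$ be the copy it provides.

With probability at least $\delta_n/2$, conditions (a), (b) and (c) hold and, for every $i\notin I$, the mark $\psi(p_i)$ is not $i$-bad. On this event, (c) and (A2) give $r_i(\psi(p_i))\ge\eta/2$ for $i\notin I$. By (b) the same holds for $i\in I$.

For each $i$, restrict the root of $S_i$ to the nodes $v$ with $\psi(p_i)\prec_jv$. For each terminal $a\in S_i$, restrict $\mu_a$ to $U_a(\psi(p_i))$ and divide it by $M_i(\psi(p_i))$. The resulting packing number is $r_i(\psi(p_i))$. Observation \ref{obs:turn} now gives copies of the subpatterns. Together with $\psi$ they form a copy of the whole pattern, which is selected with probability at least $(\delta_n/2)(\eta/2)^{\sum_iC(S_i)}$. This is at least a fixed power of $\epsilon$. \qed

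\section{From patterns to testers}\label{sec:testers}
\subsection{Witnesses are copies of patterns}
We need the following consequence of Colcombet's theorem on forward Ramseyan splits, stated with the order of the levels reversed. Dumas and Lopez \cite{DL} also use these splits, in their study of well-quasi-ordered classes of bounded clique-width.

\begin{thm}[\cite{Colcombet}]\label{thm:split}
Let $T$ be a finite rooted tree and $H$ a finite semigroup. Suppose that $\lambda(x,y)\in H$ is given whenever $x$ is a proper ancestor of $y$, and that $\lambda(x,z)=\lambda(x,y)\lambda(y,z)$. Then the nodes can be given levels in $\{1,\ldots,|H|\}$ so that $\lambda(x,z)=\lambda(x,y)$ whenever $x\prec_jy\prec_jz$ are three nodes of level $j$.
\end{thm}

\begin{lemma}\label{lem:patterns}
Fix a read-once formula of width $w$ with tree $T$, and letters $\alpha_1,\ldots,\alpha_\ell$. There are levels on $T$ and a list of patterns with terminals $a_1,\ldots,a_\ell$ such that the tuples $(\phi(a_1),\ldots,\phi(a_\ell))$, over all copies of these patterns, are exactly the tuples $(v_1,\ldots,v_\ell)$ of distinct leaves for which $v_i\mapsto\alpha_i$ is a witness. The number of patterns, their sizes and their edge labels are bounded in terms of $w$ and $\ell$.
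\end{lemma}
\begin{proof}
Given a partial assignment, let $D(x)\subseteq[w]$ be the set of values that its extensions produce at the node $x$. The assignment is a witness exactly when $D$ at the root contains no accepting value. As the formula is read-once, $D(x)$ is determined by the gate at $x$ and the sets at its two children.

Suppose that $y$ is a proper descendant of $x$, and that every assigned leaf below $x$ is below $y$. Then $D(x)=\lambda(x,y)(D(y))$, where $\lambda(x,y)$ is obtained by composing the gates along the path, with all side branches unassigned. These maps belong to the semigroup $H$ of self-maps of $2^{[w]}$, and $\lambda(x,z)=\lambda(x,y)\circ\lambda(y,z)$. Take the levels given by Theorem \ref{thm:split}.

Call a binary relation on $T$ \emph{simple} if it is the set of pairs of endpoints of copies of boundedly many path-shaped patterns, of bounded size and with bounded labels. Equality is simple. Simple relations are closed under bounded unions, composition, and restriction of an argument to any set. We show by induction on $j\le|H|$ that for every $g\in H$ the relation
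\[
R_{j,g}=\{(x,y):x\prec_jy,\ \lambda(x,y)=g\}
\]
is simple. For $j=0$ it is the parent relation with a restriction on $y$.

Let $j\ge1$, and let $y,z$ have level $j$. By Theorem \ref{thm:split}, $(y,z)\in R_{j,g}$ exactly when some $y'$ of level $j$ satisfies $(y,y')\in R_{j-1,g}$ and either $y'=z$ or $y'\prec_jz$. So the restriction of $R_{j,g}$ to nodes of level $j$ is simple. A general pair in $R_{j,g}$ either lies in $R_{j-1,g}$, or has a node of level $j$ strictly between its ends. In the second case, cut the path at the first and last such nodes, which may coincide. Thus these pairs form a union, over the factorizations of $g$, of compositions of simple relations. This completes the induction. For $j=|H|$, the relation $\prec_j$ is the full proper ancestor relation.

Now take distinct leaves $v_1,\ldots,v_\ell$. A \emph{fork} is a node both of whose children have some $v_i$ as a descendant. The root, the leaves $v_i$, the forks and the children of forks form a tree under ancestry, which has at most $4\ell$ nodes. Record the following data about this tree:
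\begin{itemize}
\item its form, the positions of the $v_i$, and the value that the leaf $v_i$ gives to $\alpha_i$;
\item the gate at each fork, and which of its children is the left one;
\item the map $\lambda(x,y)$ for each edge $xy$ whose upper end $x$ is not a fork.
\end{itemize}
There are boundedly many records, and the record determines whether the assignment is a witness.

For a given record, impose the conditions on single nodes by the sets $Y_a$, including the condition of being the root or a leaf. Join each fork to its children by edges of label $0$. Replace each other edge by one of the paths that define the appropriate $R_{|H|,g}$. This gives boundedly many patterns, and every tuple with this record comes from a copy of one of them. Conversely, a copy sends the two children of each fork to a left child and a right child. So its terminals are distinct leaves, and they have the given record.
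\end{proof}

\subsection{Proof of Theorem \ref{thm:formula}}
We may assume that $P$ is nonempty. Let $f$ be $\epsilon$-far from $P$. Consider the witnesses of size at most $\ell$ that agree with $f$. Give them non-negative weights of maximum total $\tau$, subject to a load of at most $\mu(v)$ on each variable $v$.

Let $Z$ be the set of variables whose load equals $\mu(v)$. Then $\mu(Z)\le\ell\tau$. By maximality, $Z$ meets every minimal witness that agrees with $f$. So the restriction of $f$ to $V\setminus Z$ extends to a member of $P$, which forces $\mu(Z)\ge\epsilon$. Hence $\tau\ge\epsilon/\ell$.

Apply Lemma \ref{lem:patterns} to every nonempty sequence of at most $\ell$ letters. This gives at most $N=N(w,\ell,\Sigma)$ patterns. Give each terminal the weights $\mu$, and use the selection $X_{a_i}=f^{-1}(\alpha_i)$. One of the patterns then has packing number at least $\epsilon'=\epsilon/(\ell N)$.

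For each pattern that has a copy, the tester draws $\lceil2(\epsilon')^{-C}\rceil$ independent copies from the distribution of Corollary \ref{cor:sampler}. It queries their terminals and rejects if it sees a witness. These distributions do not depend on $f$. A member of $P$ is never rejected, and an $\epsilon$-far input is rejected with probability at least $1-e^{-2}$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
We use the following theorem.

\begin{thm}[\cite{DMT}]\label{thm:DMT}
Let $\mathcal G$ be a class of graphs closed under induced subgraphs. If the $2$-labelled members of $\mathcal G$ are well-quasi-ordered by label-preserving embeddings, then $\mathcal G$ has bounded clique-width.
\end{thm}

Suppose that $\cC$ is labelled well-quasi-ordered. Then so is $\cC_k$, and we may treat $\cP$ as a property over $\cC$. We verify the two hypotheses of Theorem \ref{thm:formula}, with constants independent of $B$.

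\paragraph{Witnesses are small.}
Suppose that there are minimal witnesses $g_1,g_2,\ldots$ of strictly increasing sizes, on domains $B_1,B_2,\ldots$. Regard them as labellings, with an extra label for unassigned elements. For some $i<j$ there is a label-preserving embedding $\phi:B_i\to B_j$. The restriction of $g_j$ to the image of $\phi$ is a proper part of $g_j$, so it extends to some $f\in\cP(B_j)$. Then $f\circ\phi\in\cP(B_i)$ extends $g_i$, a contradiction.

\paragraph{The width is bounded.}
Up to isomorphism, only finitely many colored members of $\cC$ are minimal outside $\cP$. By heredity, a coloring satisfies $\cP$ exactly when it contains none of them. So $\cP$ is defined on $\cC$ by a first-order sentence.

Let $R_1,\ldots,R_t$ be the relations of $B$. Define a graph $B^*$ on $B\times\{0,\ldots,t+1\}$ as follows. Join $(v,0)$ to $(v,i)$ for all $i\ge1$. For $1\le i\le t$, join $(u,t+1)$ to $(v,i)$ when $R_i(u,v)$ holds. An embedding of domains induces an embedding of these graphs. A $2$-labelled induced subgraph of $B^*$ is described by a labelling of $B$ with $3^{t+2}$ labels. So Theorem \ref{thm:DMT} applies to the class of induced subgraphs of the graphs $B^*$, and these graphs have bounded clique-width.

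Mark each vertex of $B^*$ by its second coordinate, and put the color $f(v)$ on $(v,0)$. The relations of $B$, and hence $\cP$, are first-order definable in this graph. A fixed sentence is evaluated along a clique-width expression with boundedly many states \cite{CMR}. Absorb the unary operations and the subexpressions without variables into the adjacent gates. The result is a read-once formula of bounded width for $\cP(B)$. Theorem \ref{thm:formula} gives the first item.

\paragraph{The converse.}
Suppose that $D_1,D_2,\ldots\in\cC_k$, and that no member of this sequence embeds in a later one. Passing to a subsequence, assume that their sizes strictly increase. Then no $D_i$ embeds in any other.

Let $f:B\to\{0,1\}$ satisfy $\cP$ unless there is an embedding $\phi:D_n\to B$, for some $n$, such that $f\circ\phi$ vanishes on more than half of $D_n$. This property is hereditary. The set $\cP(D_n)$ consists of the colorings with at most $|D_n|/2$ zeros. The zero coloring is $1/2$-far from it, but any set of at most $|D_n|/2$ of its values extends to a member of $\cP(D_n)$. A one-sided tester cannot reject on seeing only these values. \qed

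\section{Graphs on tree orders}\label{sec:graphs}
We construct edge colorings of tree orders, none of which is even approximately contained in another. The colors will force an approximate embedding to respect an expander on the set of depths of the tree. We need the monotone expanders of Bourgain and Yehudayoff.

\begin{thm}[\cite{BY}]\label{thm:BY}
There are constants $d$ and $c>0$ such that for every large $h$ there are strictly increasing partial maps $g_1,\ldots,g_d$ from $[h]$ to $[h]$ satisfying $|\bigcup_ig_i(A)|\ge(1+c)|A|$ for all $A\subseteq[h]$ with $|A|\le h/2$.
\end{thm}

Let $g_0$ be the identity, and put $g_{-i}=g_i^{-1}$.

The domain $B_h$ has two kinds of elements. For each $t\in[h]$ and each binary string of length $t-1$, take $2^{h-t+1}$ copies of the string, called \emph{markers of depth $t$}. For each binary string of length $h$, take $h$ copies, called \emph{rows}. So there are $2^h$ markers of each depth, and there are as many rows as markers. Order the elements by the prefix relation, with the copies of each string forming a chain. This is a tree order, and its comparability graph is a cograph. We only use the fact that a marker is related to a row exactly when it is a prefix of that row. The proof therefore applies to both classes.

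Define an edge coloring $f_h$. Pairs of markers get one special color, and pairs of rows get another. A marker of depth $t$ and a row $u$ get the color
\[
\big(u_{g_i(t)}\big)_{-d\le i\le d}\in\{0,1,*\}^{2d+1},
\]
where an entry is $*$ if $g_i(t)$ is undefined.

\begin{lemma}[No approximate embeddings]\label{lem:far}
There is $\epsilon_0>0$ such that for all large $h$, all $h'\ge2h$ and every embedding $\phi:B_h\to B_{h'}$, the colorings $f_h$ and $f_{h'}\circ\phi$ differ on at least an $\epsilon_0$ fraction of the pairs.
\end{lemma}
\begin{proof}
Suppose that they differ on at most an $\epsilon$ fraction. All implicit constants below are absolute. Write $g_i'$ for the maps on $[h']$. A marker that is mapped to a row has the wrong color with every other marker, and likewise for rows. So all but an $O(\epsilon)$ fraction of the elements keep their kind. For a marker $v$ that does, let $\psi(v)$ be the depth of $\phi(v)$.

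Fix $i$ and choose a uniform marker $v$, of depth $t$ say. If $g_i(t)$ is defined, choose a uniform marker $x$ of depth $g_i(t)$, and uniform rows $u$ and $u'$ extending the strings $x0$ and $x1$ respectively. Since $g_i$ is injective, no value of $x$ is more likely than under the uniform distribution. No value of $(v,u)$ or $(v,u')$ is more than twice as likely as under the uniform distribution.

So, outside an event of probability $O(\epsilon)$, all four elements keep their kind and both pairs keep their color. Then $g_i'(\psi(v))$ is defined, and $\phi(u)$ and $\phi(u')$ differ in that coordinate. Both rows have $\phi(x)$ as a prefix, so they agree in their first $\psi(x)-1$ coordinates. Hence
\[
\psi(x)\le g_i'(\psi(v)).
\]
The pair $(x,v)$ has the same law as the pair chosen for the index $-i$. So, outside another event of probability $O(\epsilon)$, we also have $\psi(v)\le g'_{-i}(\psi(x))$. As $g_i'$ is increasing, the two inequalities give
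\begin{equation}\label{eq:commute}
\psi(x)=g_i'(\psi(v)).
\end{equation}

For $i=0$ this says that two random markers of the same depth almost always have the same value of $\psi$. So there is a map $\pi:[h]\to[h']$ such that all but an $O(\epsilon)$ fraction of the markers $v$ satisfy $\psi(v)=\pi(t)$, where $t$ is the depth of $v$.

Call $t\in[h]$ \emph{good} if the following two conditions hold.
\begin{itemize}
\item For each $i$, either $g_i(t)$ and $g_i'(\pi(t))$ are both undefined, or both are defined and $g_i'(\pi(t))=\pi(g_i(t))$.
\item For at least $9/10$ of the rows $u$, the image $\phi(u)$ is a row with $\phi(u)_{\pi(t)}=u_t$.
\end{itemize}
The first condition fails for an $O(\epsilon)$ fraction of the depths, by \eqref{eq:commute} and the preservation of the entries $*$. So does the second, by the preservation of the entry with index $0$. The set $G$ of good depths therefore has size at least $(1-O(\epsilon))h$.

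The map $\pi$ is injective on $G$. Indeed, if distinct $t,t'\in G$ had the same image, then $u_t=u_{t'}$ would hold for at least $8/10$ of the rows, whereas it holds for exactly half. Also $g_i'(\pi(G))\subseteq\pi([h])$ for every $i$. Since $|\pi(G)|\le h\le h'/2$, Theorem \ref{thm:BY} gives
\[
(1+c)(1-O(\epsilon))h\le h .
\]
This fails if $\epsilon$ is below a suitable constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trees}]
Goldreich, Goldwasser and Ron \cite{GGR} showed that there are an isomorphism-invariant graph property $\mathcal Q$ and a constant $\epsilon_1>0$ such that testing $\mathcal Q$ with distance $\epsilon_1$ on $n$ vertices takes $\Omega(n^2)$ queries.

Let $h$ range over the large powers of two. For a graph $\Gamma$ on the set $B_h$, let $(f_h,\Gamma)$ be the coloring that records both the value of $f_h$ and adjacency in $\Gamma$. Let $\cP(B)$ consist of all colorings $(f_h,\Gamma)\circ\phi$, where $\Gamma\in\mathcal Q$ and $\phi:B\to B_h$ is an embedding. This property is hereditary.

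A member of $\cP(B_h)$ comes either from an automorphism of $B_h$ or from an embedding into some $B_{h'}$ with $h'\ge2h$. In the first case its second coordinate satisfies $\mathcal Q$. In the second case its first coordinate is $\epsilon_0$-far from $f_h$, by Lemma \ref{lem:far}. So $(f_h,\Gamma)$ satisfies $\cP$ when $\Gamma\in\mathcal Q$, and is $\min(\epsilon_0,\epsilon_1)$-far from $\cP$ when $\Gamma$ is $\epsilon_1$-far from $\mathcal Q$. A tester for $\cP$ on $B_h$ with this distance therefore tests $\mathcal Q$, and it must make $\Omega(|B_h|^2)$ queries.
\end{proof}

\end{document}
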